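\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand\TT{\mathbb{T}}
\newcommand\ZZ{\mathbb{Z}/2}
\newcommand\cone[1]{{\uparrow}#1}
\newcommand\dom{\operatorname{dom}}
\newcommand\fix{\operatorname{fix}}
\newcommand\Step{\operatorname{Step}}
\newcommand\Prune{\operatorname{Prune}}
\newcommand\Runs{\mathcal{R}}
\newcommand\met[1]{\langle#1\rangle}

\begin{document}

\title[A Choice Function with a Decidable Monadic Theory]{A Choice Function on the Binary Tree with a Decidable Monadic Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The monadic second-order theory of the infinite binary tree is decidable, but this logic cannot define a choice function. Carayol and L\"oding proved that adding any well-order to the tree destroys decidability, leaving open whether adding any choice function does too. In this paper, we show that it does not. We construct, in ZFC, a choice function such that:
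1) the chosen node is found by a walk that reads one bit at each step,
2) every formula of the extended logic can be effectively put in an existential normal form,
3) the extended theory is decidable.
The main step collects all the potential witnesses of a formula instead of picking one, and shows that either there are enough of them, or their failure has an explanation of bounded width. Finally, we describe consequences for Hilbert's choice operator, well-orders, and the rational line.
\end{abstract}

\maketitle

\section*{Introduction}

A choice function selects an element from every non-empty set. It turns the knowledge that a witness exists into a way of naming one. On the natural numbers this comes for free, since one can take the least element. On the infinite binary tree, the obvious candidates fail: a set of nodes may have no leftmost element, and finding a shallowest one requires comparing depths across branches.

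Rabin~\cite{rabin69} proved that the monadic second-order (MSO) theory of the binary tree is decidable, and asked whether definable relations can be uniformised by definable functions. Gurevich and Shelah~\cite{gs83} answered negatively, by showing that no choice function is definable. One may then try to \emph{add} a choice function to the logic. The usual way to obtain one is from a well-order, but Carayol and L\"oding~\cite{cl07} proved that the tree equipped with any well-order has an undecidable MSO theory. Their work, and its extension with Niwi\'nski and Walukiewicz~\cite{clnw10}, leaves the following question open:
\begin{quote}
\emph{Is there a choice function on the binary tree whose addition keeps the MSO theory decidable?}
\end{quote}
The result on well-orders does not settle it, because Zermelo's construction of a well-order from a choice function quantifies over more than sets of nodes.

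In the present paper, we answer this question positively. The choice function is built by transfinite induction, and the difficulty is to keep control of its theory. At each stage, we must either provide a witness for an existential formula without contradicting earlier commitments, or explain \emph{within the logic} why this is impossible. A witness picked in advance may clash with any of infinitely many commitments, and such a clash says nothing about the other witnesses.

We get around this with a principle resembling the one behind Dubut's regular Aczel-Mendler bisimulations~\cite{dubut25}: keep all witnesses together, reason about the whole collection, and only check that it is large enough. There, the principle removes the axiom of choice from the theory of bisimulations. Here, we collect all the runs of a tree automaton, and discard a collection only when \emph{all} its members clash with the \emph{same} commitment. This test is strong enough to guarantee a witness when something survives, and weak enough that only boundedly many commitments per node matter when nothing does.

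\subsection*{Outline}

In Section~\ref{sec:background}, we recall some background on MSO and prove two facts about nested fixpoints. Section~\ref{sec:compass} introduces compasses, the objects from which our choice functions are computed, and a way to describe parts of them in MSO. Section~\ref{sec:collect} contains the collecting argument. In Section~\ref{sec:decide}, we construct a generic compass and decide its theory. Finally, Section~\ref{sec:examples} presents some consequences.

\subsection*{Contributions}

We prove the following results:
\begin{enumerate}
\item There are choice functions governed by a single bit per node, which depends only on the part of the set below that node and is additive modulo~$2$. Partial assignments of such bits can always be extended (Proposition~\ref{prop:extend}).
\item An MSO requirement on these bits can either be met, or is refuted by a family of sets of computably bounded width (Theorem~\ref{thm:dichotomy}).
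\item There is a choice function on the binary tree with a decidable MSO theory (Theorem~\ref{thm:main}). Quantifiers range over all sets of nodes, and the continuum hypothesis is not needed.
\end{enumerate}

\subsection*{Related work}

The closest works are~\cite{cl07,clnw10}, and we know of no later answer to the question above. Lifsches and Shelah~\cite{ls96} classify the trees on which a choice function is definable with parameters; the binary tree is not one of them. Rabinovich~\cite{rabinovich22} shows that relations with finite cross-sections have definable uniformisers. Logics with a choice operator are studied in~\cite{bg00}, and such operators are usually regarded as incompatible with the decidability of MSO, see~\cite[Remark~3.4]{dr20}. Many other extensions of MSO by predicates on sets are undecidable already on $\omega$-words~\cite{bpt16,bksz20}.

Our collecting of witnesses resembles that of~\cite{dubut25}. Several ingredients are adapted from the literature. The overall plan follows the generic expansions of Winkler~\cite{winkler75} and of Chatzidakis and Pillay~\cite{cp98}. Their theorems need a uniform bound on the size of finite definable families, which fails here, and Theorem~\ref{thm:dichotomy} takes its place. Lemma~\ref{lem:signatures} is the method of signatures~\cite{se89,walukiewicz02}. Lemma~\ref{lem:chain} is a transfinite form of an idea used by Vardi~\cite{vardi95} to certify nested fixpoints. The construction of continuum many runs in Proposition~\ref{prop:enough} is in the style of Mycielski~\cite{mycielski64}.

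\subsection*{Notations}

We write $\TT=\{0,1\}^*$ for the set of nodes, $\varepsilon$ for the root, $\cone u=u\{0,1\}^*$ for the \emph{cone} of $u$, and $[n]=\{1,\dots,n\}$. The directions $0$ and $1$ are identified with the elements of $\ZZ$.

\section{Monadic Logic and Nested Fixpoints}
\label{sec:background}

In this section, we state the classical results that we rely on, and describe how to approximate a nested fixpoint from below and from above.

\subsection{The Binary Tree and its Choice Functions}

MSO formulas are interpreted in $\TT$ with its two successor relations, and quantify over nodes and over arbitrary sets of nodes. A labelling of $\TT$ by a finite alphabet is coded by a tuple of sets, so we also use variables for labellings.

\begin{defi}
A \emph{choice function} maps every non-empty $X\subseteq\TT$ to a node $c(X)\in X$. The logic MSO$[c]$ extends MSO with atomic formulas $c(X)=x$, which are false when $X$ is empty.
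\end{defi}

A \emph{parity automaton} has a finite set $Q$ of states, a set of initial states, a set $\Delta$ of transitions $(q,a,q_0,q_1)$, and priorities $\Omega:Q\to[h]$. A sequence of priorities is \emph{accepting} if the largest one occurring infinitely often is even, and a run is accepting if all its branches are. We use the following form of Rabin's theorems (see~\cite{thomas97} for an exposition).

\begin{thm}[\cite{rabin69,rabin72}]
\label{thm:rabin}
From an MSO formula, one can compute a parity automaton accepting exactly the labellings that satisfy it. One can decide whether such a labelling exists, and if so, compute an MSO definition of one.
\end{thm}

\subsection{Nested Fixpoints, from Below}

Let $L$ be a complete lattice and $\Phi:L^h\to L$ be monotone. Define $\Phi_0=\Phi$ and, for $p\in[h]$, let $\Phi_p(x_{p+1},\dots,x_h)$ be a fixpoint of
\[
x\longmapsto\Phi_{p-1}(x,x_{p+1},\dots,x_h),
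\]
namely the least one if $p$ is odd, and the greatest one if $p$ is even. Each $\Phi_p$ is monotone. The \emph{nested fixpoint} of $\Phi$ is $\fix\Phi=\Phi_h\in L$. It is monotone in $\Phi$.

The basic instance is the one-player case of the fixpoint formula for parity games:

\begin{thm}[\cite{ej91,walukiewicz02}]
\label{thm:parity}
Let $G$ be a directed graph in which every vertex has a successor, with priorities $\Omega:G\to[h]$. The nested fixpoint of
\[
(S_1,\dots,S_h)\longmapsto\{g\in G\mid\text{all successors of $g$ are in }S_{\Omega(g)}\}
\]
is the set of vertices from which all infinite paths are accepting.
\end{thm}

Fix an ordinal $\kappa$ of cardinality greater than $|L|$. A \emph{signature} $\sigma$ assigns an ordinal $\sigma_p<\kappa$ to each odd $p\in[h]$. We write $\tau\lhd_p\sigma$ if $\tau$ and $\sigma$ agree on all coordinates greater than $p$ and, when $p$ is odd, $\tau_p<\sigma_p$.

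If $\sigma^{j+1}\lhd_{p_j}\sigma^j$ for all $j\in\mathbb N$, then $(p_j)_j$ is accepting. Indeed, if the largest priority $p$ occurring infinitely often were odd, then the $p$-th coordinate would eventually never increase, and would decrease infinitely often.

\begin{lem}
\label{lem:signatures}
There are tuples $y^\sigma\in L^h$, indexed by signatures, such that the elements $N^\sigma=\Phi(y^\sigma)$ satisfy
\[
\fix\Phi=\bigvee_\sigma N^\sigma
\qquad\text{and}\qquad
y^\sigma_p=\bigvee_{\tau\lhd_p\sigma}N^\tau\quad\text{for all }p\in[h].
\]
\end{lem}

\begin{proof}
Define $y^\sigma_p$ by downward induction on $p$, writing $y^\sigma_{>p}$ for the coordinates already defined. If $p$ is even, let $y^\sigma_p=\Phi_p(y^\sigma_{>p})$. If $p$ is odd, consider the approximants
\[
x^\alpha=\bigvee_{\beta<\alpha}\Phi_{p-1}(x^\beta,y^\sigma_{>p}),
\]
for which $x^\kappa=\Phi_p(y^\sigma_{>p})$, and let $y^\sigma_p=x^{\sigma_p}$. Observe that $y^\sigma_{>p}$ only depends on the coordinates of $\sigma$ greater than $p$. We prove by induction on $p$ that
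\begin{equation}
\label{eq:sig}
\Phi_p(y^\sigma_{>p})=\bigvee\{N^\tau\mid\text{$\tau$ agrees with $\sigma$ on coordinates greater than $p$}\},
\end{equation}
obtaining the formula for $y^\sigma_p$ along the way. For $p=0$, this is the definition of $N^\sigma$.
\begin{itemize}
\item \textbf{$p$ is even:} We have $y^\sigma_p=\Phi_p(y^\sigma_{>p})=\Phi_{p-1}(y^\sigma_p,y^\sigma_{>p})$. Since signatures have no $p$-th coordinate, both claims follow from the induction hypothesis.
\item \textbf{$p$ is odd:} By the induction hypothesis, $\Phi_{p-1}(x^\beta,y^\sigma_{>p})$ is the join of the $N^\tau$ such that $\tau$ agrees with $\sigma$ on coordinates greater than $p$ and $\tau_p=\beta$. The join over $\beta<\kappa$ gives \eqref{eq:sig}, and the join over $\beta<\sigma_p$ gives $y^\sigma_p$.
\end{itemize}
For $p=h$, \eqref{eq:sig} is the formula for $\fix\Phi$.
\end{proof}

\subsection{Nested Fixpoints, from Above}

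An upper bound on a nested fixpoint can be certified by evaluating the operator on a totally ordered set of arguments. This will be the source of our bound on widths.

\begin{lem}
\label{lem:chain}
There is a chain $C\subseteq L^h$, for the product order, such that:
\begin{enumerate}
\item if $\Psi:L^h\to L$ is monotone and $\Psi\leq\Phi$ on $C$, then $\fix\Psi\leq\fix\Phi$;
\item every coordinate of every element of $C$ is the meet of a (possibly empty) subset of $\Phi(C)$.
\end{enumerate}
\end{lem}

\begin{proof}
For $p=h,\dots,0$, we construct a non-increasing sequence $C_p$ in $L^{h-p}$, indexed by an ordinal. The sequence $C_h$ consists of the empty tuple, and we require that:
\begin{enumerate}
\item[(a)] if $\Psi_{p-1}\leq\Phi_{p-1}$ on $C_{p-1}$, then $\Psi_p\leq\Phi_p$ on $C_p$;
\item[(b)] $\Phi_p(C_p)\subseteq\Phi_{p-1}(C_{p-1})$;
\item[(c)] every term of $C_{p-1}$ is of the form $(x,y)$, where $y$ is a term of $C_p$ and $x$ is the meet of a subset of $\Phi_{p-1}(C_{p-1})$.
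\end{enumerate}
The set $C$ of terms of $C_0$ then satisfies (1) by (a), and (2) by (b) and (c).

Assume given $C_p=(y_\gamma)_\gamma$, and put $a_\gamma=\Phi_p(y_\gamma)$. This sequence is non-increasing, and $a_\gamma=\Phi_{p-1}(a_\gamma,y_\gamma)$.
\begin{itemize}
\item \textbf{$p$ is odd:} Take $C_{p-1}=(a_\gamma,y_\gamma)_\gamma$, which satisfies (b) and (c). Under the assumption of (a), $\Psi_{p-1}(a_\gamma,y_\gamma)\leq a_\gamma$, so the least fixpoint $\Psi_p(y_\gamma)$ is below $a_\gamma$.
\item \textbf{$p$ is even:} Define
\[
x^0_\gamma=\bigwedge_{\gamma'<\gamma}a_{\gamma'},
\qquad
x^{\alpha+1}_\gamma=\Phi_{p-1}(x^\alpha_\gamma,y_\gamma),
\]
taking meets at limit stages. For $\gamma'<\gamma$, we have $x^1_\gamma\leq\Phi_{p-1}(a_{\gamma'},y_{\gamma'})=a_{\gamma'}$. So $x^1_\gamma\leq x^0_\gamma$, and the iteration is non-increasing. It starts above the greatest fixpoint $a_\gamma$, and hence $x^\kappa_\gamma=a_\gamma$.

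Let $C_{p-1}$ list the pairs $(x^\alpha_\gamma,y_\gamma)$, for $\alpha\leq\kappa$, in the lexicographic order of $(\gamma,\alpha)$. It is non-increasing, and satisfies (b) and (c).

For (a), put $b_\gamma=\Psi_p(y_\gamma)$ and argue by induction on $\gamma$. For $\gamma'<\gamma$ we have $b_\gamma\leq b_{\gamma'}\leq a_{\gamma'}$, so $b_\gamma\leq x^0_\gamma$. If $b_\gamma\leq x^\alpha_\gamma$, then
\[
b_\gamma=\Psi_{p-1}(b_\gamma,y_\gamma)\leq\Psi_{p-1}(x^\alpha_\gamma,y_\gamma)\leq x^{\alpha+1}_\gamma.
\]
This bound passes to limit stages, so $b_\gamma\leq x^\kappa_\gamma=a_\gamma$.\qedhere
\end{itemize}
\end{proof}

\section{Choice Functions, as Walks}
\label{sec:compass}

To choose an element of a set $X$, one can walk down from the root, staying in cones that meet $X$. Advice is needed when both directions are possible, and it must prevent the walk from going on forever.

\subsection{Compasses}

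A \emph{piece} is a pair $(u,X)$ with $X\subseteq\cone u$. Its \emph{restrictions} are the pieces $(v,X\cap\cone v)$ for $v\in\cone u$. When $m$ is a function on pieces, we abbreviate $m(v,X\cap\cone v)$ as $m(v,X)$.

Assume that $m$ has values in $\ZZ$ and is defined on all restrictions of $(u,X)$, with $X\neq\emptyset$. The \emph{walk for $X$ from $u$} proceeds as follows. At a node $v$:
\begin{itemize}
\item if $v\in X$, it stops;
\item otherwise, if the cone of exactly one child of $v$ meets $X$, it moves to this child;
\item otherwise, it moves to the child $vd$, where $d=m(v,X)$.
\end{itemize}
The cone of the current node always meets $X$.

\begin{defi}
A \emph{compass} is a function $m$ to $\ZZ$, defined on a set of pieces closed under restriction, such that for every $(u,X)\in\dom m$:
\begin{itemize}
\item \textbf{additivity:} $m(u,X)=m(u0,X)+m(u1,X)$;
\item \textbf{termination:} if $X\neq\emptyset$, the walk for $X$ from $u$ stops.
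\end{itemize}
It is \emph{total} if it is defined on all pieces, and \emph{small} if $|\dom m|<2^{\aleph_0}$. Two compasses are \emph{compatible} if they agree on their common domain.
\end{defi}

A total compass induces a choice function $c_m$, which maps $X$ to the node where the walk for $X$ from the root stops. The conditions on a piece only involve its restrictions, so a union of pairwise compatible compasses is a compass.

\begin{exa}
Let $m$ be a total compass with $m(v,\emptyset)=0$ for all $v$. By additivity, finite sets have value $0$ at every node. For the comb $X=0^*1$, additivity then forces $m(0^l,X)$ to be independent of $l$. The value $0$ would send the walk along the leftmost branch forever. So the value is $1$, and $c_m(X)$ is the node $1$.
\end{exa}

\subsection{Extending a Compass}

In this example, additivity left one bit of freedom along the branch, and this was enough to ensure termination. The same is true in general:

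\begin{prop}
\label{prop:extend}
Given a compass $m$ and a piece $(u,X)$, there is a compass extending $m$ whose domain consists of $\dom m$ and the restrictions of $(u,X)$.
\end{prop}

\begin{proof}
By Zorn's lemma, we may replace $m$ by a maximal extension whose domain is contained in the required one. Let
\[
U=\{v\in\cone u\mid(v,X\cap\cone v)\notin\dom m\}.
\]
This set is closed under taking ancestors within $\cone u$, and any walk for $X$ that leaves $U$ eventually stops. Assume that $U\neq\emptyset$. We contradict maximality in each of the following cases.
\begin{itemize}
\item \textbf{Some $v\in U$ has no child in $U$:} Define $m(v,X)$ by additivity. A walk from $v$ stops or leaves $U$ at once.

\item \textbf{For some $v\in U$, the set $U\cap\cone v$ is an infinite path $v_0,v_1,\dots$:} The additivity equations at the $v_l$ have exactly two solutions, which differ at every $v_l$. Suppose that, with the first solution, the walk from some $v_j$ does not stop. Then it follows the path. So, for $l\geq j$, the node $v_l$ is not in $X$ but its cone meets $X$. Consequently, for infinitely many $l\geq j$, the cones of both children of $v_l$ meet $X$. At those nodes, the first solution points to $v_{l+1}$, and so the second one points out of $U$. Hence one of the two solutions makes all walks stop.

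\item \textbf{Neither of the above:} Call a node of $U$ a \emph{fork} if both its children are in $U$. Then $U$ is partitioned into finite paths, called \emph{segments}, each starting at $u$ or at a child of a fork, and ending at the first fork that it meets. On a segment, the additivity equations at the nodes other than the fork have exactly two solutions, which differ at every node.

When $X$ meets $\cone s$, let $\delta(s)$ be the distance from $s$ to $X\cap\cone s$. Call a solution on the segment starting at $s$ \emph{good} if either $X\cap\cone s=\emptyset$, or the walk from $s$ does one of the following: it stops within the segment, it leaves $U$, or it enters the next segment at a node $s'$ with $\delta(s')<\delta(s)$.

A good solution exists. Take a shortest path from $s$ down to $X$, and let $v$ be its last node in the segment. If $v\in X$, take either solution. Otherwise, take the one whose value at $v$ points to the next node of this path. The walk from $s$ either leaves $U$ before reaching $v$, or reaches $v$ and then stops or moves to that next node. That node is outside $U$ or starts a segment, and it is closer to $X$ than $s$ is.

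We now define the values from the top down, starting with either solution on the first segment. Assume that the value at a fork $w$ is defined. Let $wd$ be the child to which the walk moves from $w$, taking $d=0$ if $w\in X$ or $X\cap\cone w=\emptyset$. Use a good solution on the segment starting at $wd$. On the segment starting at the other child, use the solution imposed by additivity at $w$.

After its first fork, a walk only enters segments carrying good solutions. If it stayed in $U$ forever, then $\delta$ would decrease strictly from the start of each such segment to the next, which is impossible.\qedhere
\end{itemize}
\end{proof}

\begin{rem}
\label{rem:wild}
Total compasses are necessarily non-constructive. First, both values occur among the pieces at any node $u$. Otherwise, by additivity, $m(v,X)$ would depend only on $v$ for all $v\in\cone u$. These values would trace an infinite path from $u$, and the walk for the set of children hanging off this path would not stop. So we can take $X_l^0,X_l^1\subseteq\cone{0^l1}$ with $m(0^l1,X_l^b)=b$. The function
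\[
\xi\in\{0,1\}^{\mathbb N}\longmapsto m\Big(\varepsilon,\bigcup_lX_l^{\xi_l}\Big)
\]
changes its value whenever one bit of $\xi$ is flipped. By the zero-one laws, it is not measurable and does not have the Baire property.
\end{rem}

\subsection{Bundles and Requests}

We need to describe infinitely many pieces with a single labelling.

\begin{defi}
For $n\geq1$, an \emph{$n$-bundle} $E$ assigns to every node $u$ and every $i\in[n]$ a bit and two indices $j_0,j_1\in[n]$. The pair $(u,i)$ is called a \emph{thread}, and $(u0,j_0)$ and $(u1,j_1)$ are its \emph{successors}. For each $v\in\cone u$, following successors from $(u,i)$ leads to a unique thread $(v,j)$, its \emph{descendant at $v$}. We write $E[u,i]$ for the set of those $v\in\cone u$ for which this descendant has bit $1$. The \emph{pieces of $E$} are the pairs $(u,E[u,i])$.
\end{defi}

The pieces of a bundle are closed under restriction. Conversely, any set of pieces that is closed under restriction and has at most $n$ members at each node is contained in the pieces of an $(n+1)$-bundle. Indeed, add the pieces $(u,\emptyset)$, list the pieces at each node with repetitions, and let successors point to restrictions.

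\begin{exa}
A $1$-bundle is simply a set, given with its restrictions. The pieces $(u,u0^*)$ and $(u,\emptyset)$, for $u\in\TT$, are those of a $2$-bundle, although they are not the restrictions of finitely many sets.
\end{exa}

A \emph{valuation} of an $n$-bundle $E$ is a labelling $Z:\TT\to(\ZZ)^n$. The pair $(E,Z)$ is \emph{valid} if
\[
(u,E[u,i])\longmapsto Z(u)_i
\]
is a well-defined compass. We then identify the pair with this countable compass. If $m$ is total, it induces the valuation $m[E]$ given by $m[E](u)_i=m(u,E[u,i])$, and $(E,m[E])$ is valid.

Bundles and valuations are labellings by finite alphabets. For fixed $i$ and $j$, MSO can express that $(v,j)$ is a descendant of $(u,i)$, and hence that $X=E[u,i]$. It can also express that a walk stops at a node $w$, by saying that $w$ is in the set and that every step on the path to $w$ obeys the rules. So validity, and the compatibility of two valid pairs, are expressible in MSO.

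\begin{defi}
A \emph{request} is an MSO formula $\psi(T,E,Z)$ having the validity of $(E,Z)$ as a conjunct. Here $T$ is a (possibly empty) tuple of set variables, and $E$ ranges over $n$-bundles for some fixed $n$. A \emph{solution for $T$} is a pair $(E,Z)$ satisfying $\psi(T,E,Z)$. Given a total compass $m$, we write
\[
\met\psi(T)\quad\text{for}\quad\exists E.\ \psi(T,E,m[E]).
\]
\end{defi}

Intuitively, a solution proposes some pieces together with values for them, and $\met\psi$ says that $m$ agrees with one of the proposals.

\section{Collecting the Solutions of a Request}
\label{sec:collect}

This section is devoted to the proof of our main technical result.

\begin{thm}
\label{thm:dichotomy}
From a request $\psi$, one can compute a number $k_\psi$ such that, for every $T$ and every small compass $m$, one of the following holds:
\begin{enumerate}
\item some solution for $T$ is compatible with $m$;
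\item there is a $k_\psi$-bundle $B$ such that, for every solution for $T$, there is a piece of $B$ on which this solution and $m$ are both defined and differ.
\end{enumerate}
\end{thm}

\subsection{Pruned Collections of Runs}

Take a parity automaton for $\psi$, as given by Theorem~\ref{thm:rabin}. By storing a guess of the current letter in the state, we may assume that a state $q$ determines the labels of $E$ and $Z$ at the current node, and that transitions only read $T$. We write $z_i(q)$ for the value that $q$ gives to the $i$-th thread. We delete the transitions in which the value of some thread is not the sum of the values of its two successors. This loses no solution, since solutions are valid. With $Q$ the resulting set of states, define
\[
k_\psi=n|Q|+1.
\]

From now on, fix $T$ and a small compass $m$. A \emph{run at $u$} is a function $r:\cone u\to Q$ such that $(r(v),T(v),r(v0),r(v1))\in\Delta$ for all $v\in\cone u$. It need not be accepting. We write $r|v$ for its subrun at $v$, and $r[v,i]$ for the set that it assigns to the thread $(v,i)$. Whether $w\in r[v,i]$ depends only on the states on the path from $v$ to $w$. The solutions for $T$ are exactly the pairs described by the accepting runs at $\varepsilon$ that start in an initial state.

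For $A\subseteq\dom m$, we say that $r$ has an \emph{$A$-conflict at $(v,i)$} if the piece $(v,r[v,i])$ is in $A$ and its value under $m$ differs from $z_i(r(v))$. We omit $A$ when it is all of $\dom m$.

Let $\Runs$ be the set of all runs at all nodes. For $S\subseteq\Runs$, the \emph{cell} $S(u,q)$ is the set of runs in $S$ that are at $u$ and start in $q$. Define
\[
\Step(S_1,\dots,S_h)=\bigcup_{u\in\TT}\{r\text{ a run at }u\mid r|u0\text{ and }r|u1\text{ are in }S_{\Omega(r(u))}\}.
\]
This operator preserves arbitrary intersections, including the empty one.

\begin{defi}
We say that $S$ \emph{forces $X$ at $(u,q,i)$} if $S(u,q)$ is non-empty and $r[u,i]=X$ for all $r\in S(u,q)$. The cell $S(u,q)$ is \emph{$A$-blocked} if, for some $i$, $S$ forces at $(u,q,i)$ a set $X$ with $(u,X)\in A$ and $m(u,X)\neq z_i(q)$. Let $\Prune_A(S)$ be the result of removing all $A$-blocked cells from $S$, and let
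\[
\Phi^A=\Prune_A\circ\Step.
\]
\end{defi}

A non-empty subset of a blocked cell is blocked, so $\Prune_A$ and $\Phi^A$ are monotone. We write $\Phi$ for $\Phi^{\dom m}$. We will repeatedly use that pruning removes whole cells: for every tuple $\bar S$,
\begin{equation}
\label{eq:cell}
\Phi(\bar S)(u,q)\neq\emptyset
\quad\Longrightarrow\quad
\Phi(\bar S)(u,q)=\Step(\bar S)(u,q),\text{ and this cell is not blocked.}
\end{equation}

\begin{exa}
Assume that $m(v,\emptyset)=0$ for all $v$, and request a set $Y\subseteq0^*$ with value $1$ at the root. Some solutions conflict with $m$, but there are enough of them: since $m$ is small, some infinite $Y$ has no restriction along $0^*$ in $\dom m$, and we can give all these restrictions the value $1$. If we also require $Y$ to be finite, there are still infinitely many solutions, but none is compatible with $m$. The $1$-bundle of empty pieces refutes them all.
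\end{exa}

Pruning never discards a run that we would like to keep:

\begin{lem}
\label{lem:keep}
Every accepting run without $A$-conflicts belongs to $\fix\Phi^A$.
\end{lem}

\begin{proof}
The set $G$ of runs without $A$-conflicts is closed under subruns. View it as a graph, in which a run $r$ at $u$ has priority $\Omega(r(u))$ and successors $r|u0$ and $r|u1$. The operator $\bar S\mapsto G\cap\Step(\bar S)$ only depends on the sets $G\cap S_p$. By Theorem~\ref{thm:parity}, its nested fixpoint is the set of accepting runs in $G$. This operator is below $\Phi^A$, because every run in an $A$-blocked cell has an $A$-conflict.
\end{proof}

\subsection{Surviving Collections Have Enough Witnesses}

The set $\fix\Phi$ may well contain runs with conflicts. Nevertheless:

\begin{prop}
\label{prop:enough}
If $(\fix\Phi)(\varepsilon,q)\neq\emptyset$, then there is an accepting run at $\varepsilon$ that starts in $q$ and has no conflict.
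\end{prop}

\begin{proof}
Let $y^\sigma$ and $N^\sigma$ be given by Lemma~\ref{lem:signatures}. A \emph{sketch} is a finite, non-empty, prefix-closed set of nodes, in which every node has zero or two children, and whose nodes are labelled by pairs $(q_v,\sigma^v)$ such that:
\begin{itemize}
\item $q_\varepsilon=q$, and $N^{\sigma^v}(v,q_v)\neq\emptyset$ for every node $v$;
\item for every inner node $v$, we have $(q_v,T(v),q_{v0},q_{v1})\in\Delta$, and $\sigma^{vd}\lhd_{\Omega(q_v)}\sigma^v$ for $d=0,1$.
\end{itemize}
By assumption, there is a sketch with a single node. A \emph{completion} of a sketch is a run $r$ at $\varepsilon$ that agrees with its states and satisfies $r|v\in N^{\sigma^v}$ at each of its leaves $v$. Completions exist, and their subruns at the leaves can be chosen independently in the cells $N^{\sigma^v}(v,q_v)$.

Given a sketch containing $u$, we say that the thread $(u,i)$ is \emph{settled} if all completions $r$ give the same set $r[u,i]$. Two sketches containing $u$ are \emph{separated at $(u,i)$} if they both contain a node $w\in\cone u$ and their states give opposite answers to whether $w$ belongs to the set of $(u,i)$. We proceed in five steps.
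\begin{itemize}
\item \textbf{Completions of an extension are completions.} It is enough to show that a completion $r$ of a sketch satisfies $r|v\in N^{\sigma^v}$ at all nodes $v$ of this sketch. We go upwards from the leaves. If this holds at both children of $v$, then $r|v\in\Step(y^{\sigma^v})$ by Lemma~\ref{lem:signatures}. Since $N^{\sigma^v}(v,q_v)\neq\emptyset$, we conclude by \eqref{eq:cell}. In particular, being settled is preserved by extension, as is being separated.

\item \textbf{Sketches can be extended along any completion.} Let $r$ be a completion and $v$ a leaf. Since $r|v\in\Step(y^{\sigma^v})$, each $r|vd$ belongs to some $N^\tau$ with $\tau\lhd_{\Omega(q_v)}\sigma^v$. Labelling $vd$ by $(r(vd),\tau)$ gives a larger sketch of which $r$ is still a completion. This can be repeated to any finite depth.

Consequently, two sketches containing $u$, in one of which $(u,i)$ is not settled, have extensions that are separated at $(u,i)$. Indeed, they have completions giving different sets to $(u,i)$, and we extend them along these until the difference is visible.

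\item \textbf{Limits are accepting.} An increasing sequence of sketches that exhausts $\TT$ defines a run at $\varepsilon$, its \emph{limit}. Along every branch, consecutive signatures are related by $\lhd_p$, where $p$ is the current priority. So the limit is accepting.

\item \textbf{Limits have no conflict at settled threads.} Assume that $(u,i)$ is settled, with set $X$, in some sketch $P$ of such a sequence. On any finite set of nodes, the limit agrees with a completion of a later sketch, which is a completion of $P$. So the limit also gives the set $X$ to $(u,i)$.

If $(u,X)\notin\dom m$, there is nothing to prove. Otherwise, let $v\in\cone u$ be a leaf of $P$, and $(v,j)$ the descendant of $(u,i)$. Since the subrun of a completion at $v$ is arbitrary in its cell, $N^{\sigma^v}$ forces $X\cap\cone v$ at $(v,q_v,j)$. This restriction is in $\dom m$, and the cell is not blocked by \eqref{eq:cell}. Hence $m(v,X)=z_j(q_v)$. Both $m$ and the transitions are additive, so summing over all these leaves gives $m(u,X)=z_i(q_u)$.

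\item \textbf{Some limit has no conflict at all.} We construct sketches $P_s$, for $s\in\{0,1\}^*$, by induction on the length $l$ of $s$, such that:
\begin{itemize}
\item $P_s$ contains all nodes of depth at most $l$, and extends $P_{s'}$ for every prefix $s'$ of $s$;
\item for distinct $s,s'$ of length $l$, and every thread $(u,i)$ with $u$ of depth at most $l$, either $(u,i)$ is settled in both $P_s$ and $P_{s'}$, or these sketches are separated at $(u,i)$.
\end{itemize}
To obtain level $l$, take two copies of each sketch of the previous level and extend them to depth $l$. Then meet the finitely many instances of the second condition one after the other, using the second step. By the first step, instances already met remain so.

For $\xi\in\{0,1\}^{\mathbb N}$, let $r_\xi$ be the limit of the sketches indexed by the prefixes of $\xi$. Suppose that $\xi\neq\xi'$ and $r_\xi[u,i]=r_{\xi'}[u,i]$. Then the two sequences are never separated at $(u,i)$, so this thread is eventually settled in both, and neither run has a conflict there.

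Therefore, for each $(u,X)\in\dom m$ and $i\in[n]$, at most one $\xi$ is such that $r_\xi[u,i]=X$ and $r_\xi$ has a conflict at $(u,i)$. Since $m$ is small, fewer than $2^{\aleph_0}$ sequences $\xi$ give a run with a conflict. Any other $\xi$ gives the required run.\qedhere
\end{itemize}
\end{proof}

\subsection{Few Pieces Account for the Pruning}

A totally ordered family of collections can force at most one set at a given place. Together with Lemma~\ref{lem:chain}, this gives a bound that depends neither on $T$ nor on $m$.

\begin{prop}
\label{prop:few}
There is a set $F$ of pieces, closed under restriction and with at most $n|Q|$ members at each node, such that $\fix\Phi^{F\cap\dom m}\subseteq\fix\Phi$.
\end{prop}

\begin{proof}
Let $C$ be the chain given by Lemma~\ref{lem:chain} for $\Phi$, and let $\overline C$ be the set of meets of subsets of $C$. This is again a chain: given two subsets of $C$, either every element of the first is above some element of the second, or some element of the first is below all elements of the second. Moreover, every coordinate of an element of $\overline C$ is still the meet of a subset of $\Phi(C)$.

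Let $F$ be the set of pieces $(u,X)$ such that $\Step(\bar S)$ forces $X$ at $(u,q,i)$, for some $\bar S\in\overline C$, $q\in Q$ and $i\in[n]$.
\begin{itemize}
\item \textbf{$F$ has few members at each node:} For fixed $(u,q)$, the cells $\Step(\bar S)(u,q)$, with $\bar S\in\overline C$, are totally ordered by inclusion. Any two non-empty ones share a run, so each triple $(u,q,i)$ contributes at most one piece.

\item \textbf{$F$ is closed under restriction:} Assume that $\Step(\bar S)$ forces $X$ at $(u,q,i)$, with $\bar S\in\overline C$. Take $r\in\Step(\bar S)(u,q)$ and a child $v$ of $u$. Put $p=\Omega(q)$ and $q'=r(v)$, and let $(v,j)$ be the successor of $(u,i)$ determined by $q$. Replacing $r|v$ by any run of $S_p(v,q')$ gives a run of $\Step(\bar S)(u,q)$. So $S_p$ forces $X\cap\cone v$ at $(v,q',j)$.

Now write $S_p=\bigcap_{\bar R\in C'}\Phi(\bar R)$, with $C'\subseteq C$. Since $S_p(v,q')$ is non-empty, \eqref{eq:cell} gives
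\[
S_p(v,q')=\Big(\bigcap_{\bar R\in C'}\Step(\bar R)\Big)(v,q')=\Step\Big(\bigwedge C'\Big)(v,q').
\]
As $\bigwedge C'\in\overline C$, this shows that $(v,X\cap\cone v)\in F$.

\item \textbf{$F$ accounts for the pruning:} For $\bar S\in C$, any piece that blocks a cell of $\Step(\bar S)$ is in $F\cap\dom m$. So $\Phi^{F\cap\dom m}$ and $\Phi$ agree on $C$, and Lemma~\ref{lem:chain}(1) applies.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
If $(\fix\Phi)(\varepsilon,q)\neq\emptyset$ for some initial state $q$, then the run given by Proposition~\ref{prop:enough} describes a solution compatible with $m$.

Otherwise, take $F$ as in Proposition~\ref{prop:few}, and a $k_\psi$-bundle $B$ whose pieces include $F$. Then $\fix\Phi^{F\cap\dom m}$ contains no run at $\varepsilon$ starting in an initial state. By Lemma~\ref{lem:keep}, every accepting run of this kind has an $(F\cap\dom m)$-conflict, which is alternative (2).
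\end{proof}

\section{From Generic Compasses to Decidability}
\label{sec:decide}

We now use Theorem~\ref{thm:dichotomy} to reduce all formulas to requests, and then arrange for the truth of requests without parameters to be computable.

\subsection{Generic Compasses}

Given a request $\psi(T,E,Z)$, let $\psi^*(T,B,W)$ be the request, over $k_\psi$-bundles, stating that:
\begin{center}
$(B,W)$ is valid, and no solution of $\psi$ for $T$ is compatible with $(B,W)$.
\end{center}
This is an MSO formula, and it is computable from $\psi$. For a total compass $m$, the statements $\met\psi(T)$ and $\met{\psi^*}(T)$ cannot both hold, because $(E,m[E])$ and $(B,m[B])$ are always compatible.

\begin{defi}
A total compass is \emph{generic} if, for every request $\psi$ and every $T$, one of $\met\psi(T)$ and $\met{\psi^*}(T)$ holds.
\end{defi}

\begin{prop}
\label{prop:generic}
Every countable compass extends to a generic compass.
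\end{prop}

\begin{proof}
Enumerate all pieces and all pairs $(\psi,T)$ in a single sequence, indexed by the cardinal $2^{\aleph_0}$. We build an increasing sequence of compasses $m_\alpha$, starting from the given one and taking unions at limit stages. Each step adds countably many pieces, so that $|\dom m_\alpha|\leq|\alpha|+\aleph_0$, and $m_\alpha$ is small for $\alpha<2^{\aleph_0}$.
\begin{itemize}
\item If the $\alpha$-th item is a piece, add its restrictions by Proposition~\ref{prop:extend}.
\item If it is a pair $(\psi,T)$, and some solution for $T$ is compatible with $m_\alpha$, let $m_{\alpha+1}$ be the union of $m_\alpha$ and one such solution. If there is no such solution, let $m_{\alpha+1}=m_\alpha$.
\end{itemize}
The union $m$ of this sequence is a total compass. Consider a pair $(\psi,T)$, treated at stage $\alpha$. If a solution $(E,Z)$ was added, then $Z=m[E]$, and $\met\psi(T)$ holds. Otherwise, Theorem~\ref{thm:dichotomy} gives a $k_\psi$-bundle $B$ such that every solution differs from $m_\alpha$ on some piece of $B$. Since $m$ extends $m_\alpha$, no solution is compatible with $(B,m[B])$, and $\met{\psi^*}(T)$ holds.
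\end{proof}

\subsection{Every Formula is a Request}

\begin{prop}
\label{prop:normal}
From a formula $\varphi(T)$ of \textup{MSO}$[c]$, one can compute a request $\psi$ such that, for every generic compass $m$ and every $T$,
\[
\varphi(T)\text{ holds with }c=c_m\quad\Longleftrightarrow\quad\met\psi(T).
\]
\end{prop}

\begin{proof}
As usual, we represent nodes by singletons, so that all variables are set variables. We proceed by induction on $\varphi$, adding validity as a conjunct in each case.
\begin{itemize}
\item \textbf{Formulas without $c$:} Take $\varphi$ itself, with a dummy $1$-bundle.
\item \textbf{$c(X)=x$:} Request a $1$-bundle $E$ with $E[\varepsilon,1]=X\neq\emptyset$, such that the walk for $X$ from the root, with the values given by $Z$, stops at $x$.
\item \textbf{Conjunction:} Assume given requests $\psi$ and $\psi'$, over $n$-bundles and $n'$-bundles respectively. Request an $(n+n')$-bundle that is the juxtaposition of an $n$-bundle $E$ and an $n'$-bundle $E'$, and whose two parts, with their valuations, satisfy $\psi$ and $\psi'$. This is correct because the valuation induced by $m$ on the juxtaposition consists of $m[E]$ and $m[E']$.
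\item \textbf{Existential quantification:} Since existential quantifiers commute, $\exists X.\met\psi$ is equivalent to $\met{\exists X.\psi}$.
\item \textbf{Negation:} Since $m$ is generic, $\neg\met\psi$ is equivalent to $\met{\psi^*}$.\qedhere
\end{itemize}
\end{proof}

\subsection{Deciding Sentences}

Different generic compasses may satisfy different sentences. We fix the answers before the transfinite construction begins.

\begin{lem}
\label{lem:seed}
There are a countable compass $m_0$ and an algorithm which, given a request $\psi$ without parameters, returns the truth value of $\met\psi$ for every total compass extending $m_0$.
\end{lem}

\begin{proof}
Fix a computable enumeration $\psi_0,\psi_1,\dots$ of the requests without parameters. We define by induction a set $J\subseteq\mathbb N$ and, for $j\in J$, a solution $(E_j,Z_j)$ of $\psi_j$ together with an MSO definition of it. At step $j$, consider the property
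\begin{center}
$(E,Z)$ is a solution of $\psi_j$, compatible with $(E_l,Z_l)$ for all $l\in J$ with $l<j$.
\end{center}
Using the definitions obtained so far, we can write it as an MSO formula. By Theorem~\ref{thm:rabin}, we can decide whether it is satisfiable. If it is, we put $j$ in $J$ and compute a definition of a pair $(E_j,Z_j)$ satisfying it. Hence $J$ is decidable.

Let $m_0$ be the union of the pairwise compatible compasses $(E_j,Z_j)$, and let $m$ be a total extension of $m_0$. We show that $\met{\psi_j}$ holds if and only if $j\in J$.
\begin{itemize}
\item[$\Leftarrow$] If $j\in J$, then $Z_j=m[E_j]$, so $E_j$ witnesses $\met{\psi_j}$.
\item[$\Rightarrow$] If $E$ witnesses $\met{\psi_j}$, then $(E,m[E])$ is a solution of $\psi_j$. It is compatible with all the $(E_l,Z_l)$, since all these compasses are restrictions of $m$. So $j$ was put in $J$.\qedhere
\end{itemize}
\end{proof}

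Altogether:

\begin{thm}
\label{thm:main}
There is a choice function $c$ on the infinite binary tree such that the set of true sentences of \textup{MSO}$[c]$ is decidable.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:generic}, extend the compass $m_0$ of Lemma~\ref{lem:seed} to a generic compass $m$, and take $c=c_m$. Given a sentence, compute an equivalent request without parameters by Proposition~\ref{prop:normal}, and apply the algorithm of Lemma~\ref{lem:seed}.
\end{proof}

\begin{rem}
The algorithm only manipulates formulas and finite automata. The transfinite construction is used to show that its answers are correct for an actual choice function, and every generic extension of $m_0$ gives the same theory.
\end{rem}

\section{Examples}
\label{sec:examples}

In this section, $c$ is the choice function of Theorem~\ref{thm:main}.

\subsection{Hilbert's Choice Operator}

Extend MSO with terms $\epsilon x.\varphi(x)$, which may be nested and may contain free node and set variables. Interpret such a term as the value of $c$ on $\{x\mid\varphi(x)\}$, or as the root if this set is empty.

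\begin{cor}
With this interpretation, MSO with Hilbert's operator on nodes is decidable on the binary tree. In this logic, every definable relation between tuples of sets and nodes has a definable uniformiser.
\end{cor}

\begin{proof}
The equation $y=\epsilon x.\varphi(x)$ says that there is a set $X$, whose elements are exactly the nodes satisfying $\varphi$, such that either $c(X)=y$, or $X$ is empty and $y$ is the root. So these terms can be eliminated, from the inside out, in favour of $c$. A relation $\varphi(T,y)$ is uniformised by $\varphi(T,y)\wedge y=\epsilon x.\varphi(T,x)$.
\end{proof}

\subsection{Choice without Well-Orders}

Every well-order defines a choice function in MSO. The converse fails:

\begin{cor}
No formula of \textup{MSO}$[c]$ without parameters defines a well-order of $\TT$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:main}, the binary tree equipped with such a well-order would have a decidable MSO theory. By~\cite{cl07}, this theory is undecidable for every well-order.
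\end{proof}

\subsection{The Rational Line and Other Structures}

Many decidability results are obtained by interpretation in the binary tree. They extend in the same way:

\begin{cor}
Let $\mathfrak A$ be a structure whose domain is an MSO-definable subset of $\TT$, equipped with finitely many MSO-definable relations. Then $\mathfrak A$ has a choice function with which its MSO theory is decidable.
\end{cor}

\begin{proof}
Restrict $c$ to the subsets of the domain, and translate sentences into MSO$[c]$ by relativising quantifiers and substituting the definitions of the relations.
\end{proof}

This applies to $(\mathbb Q,<)$, which is isomorphic to $\TT$ with the order that places each node $u$ between $\cone{u0}$ and $\cone{u1}$.

\section{Conclusion}

We have shown that choice, unlike well-ordering, can be added to the monadic theory of the binary tree without losing decidability. Additivity modulo $2$ leaves enough freedom to make every walk stop. Collecting the solutions of a request then shows that a small compass can only refute it for a reason of bounded width, and this is what allows negation to be eliminated.

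One direction for future work concerns constructivity. By Remark~\ref{rem:wild}, our method needs non-measurable objects, and we do not know whether a Borel choice function can have a decidable theory. Another one concerns relations whose outputs are sets rather than nodes. Our result does not provide uniformisers for those, and it would be interesting to know whether some decidable expansion of the binary tree uniformises them all.

\end{document}
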